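# A short proof that every backoff protocol is unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous conjectured in 1987 that no backoff protocol is stable at any positive arrival rate. Goldberg and Lapinskas proved this in 2022 outside an exceptional class of protocols, and in full in 2026. We give a short elementary proof of the full statement. Following a single message shows that a stable protocol must satisfy a growth condition. Two Poisson moment estimates show that the same condition forces transience.

## 1. Introduction

Fix an arrival rate $\lambda>0$ and a *send sequence* $p_0,p_1,\ldots\in(0,1]$, and write $w_j=1/p_j$. In the *backoff process*, balls (messages) move through bins $0,1,2,\ldots$. At each step $t=1,2,\ldots$:

1. An independent Poisson($\lambda$) number of balls is born into bin $0$.
2. For every $j$, each ball in bin $j$ *sends* independently with probability $p_j$.
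3. If exactly one ball sends, it *escapes* from the system. Otherwise every sender moves to the next bin.

The bin populations form a Markov chain. Let $\tau$ be the first step $t\ge1$ at whose end the system is empty. The process is *stable* if the empty state is positive recurrent, that is, if $\mathbb E\tau<\infty$ when the system starts empty.

**Theorem 1.** *For every $\lambda>0$ and every send sequence, the backoff process is unstable.*

### Previous results

The work of Kelly and MacPhee [7] implies Theorem 1 when $\log w_j=o(j)$. Aldous [1] proved it for $p_j=2^{-j}$ and conjectured the general case. Goldberg, Jerrum, Kannan and Paterson [3] proved it for $\lambda\ge0.42$.

The main theorem of Goldberg and Lapinskas [4] is Theorem 1 for $\lambda\in(0,1)$ and all sequences that are not *LCED* ("largely constant with exponential decay"). A sequence is LCED if $0<\limsup_j(\log w_j)/j<\infty$ and, for every $\eta>0$, there is $c>0$ such that $|\{j\le n:p_j>c\}|\ge(1-\eta)n$ for infinitely many $n$. Their proof dominates the bin populations from below by independent Poisson variables. It uses a block decomposition, a chain of couplings through four auxiliary processes (externally jammed, two-stream, random-unsticking and time-reversed), and the Kelly–MacPhee theorem.

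The same authors later proved Theorem 1 in full [5]. That proof classifies bins as covered, weakly exposed or strongly exposed. In its main case it couples the backoff process to a volume process and an escape process, which interact through a system of high-level states. This lets it track how the channel repeatedly falls quiet and recovers. I know of no simpler earlier proof of either result.

### What is new

The contribution here is the proof. It gives all of Theorem 1, and hence the main theorems of both [4] and [5]. It needs no stochastic domination, time reversal, classification of bins or analysis of recovery from quiet periods, and it uses no earlier result about backoff. Apart from elementary probability, it uses only the following.

**Harris's inequality** ([6]; see [2] for this form). *If $A_1,\dots,A_m$ are increasing events in finitely many independent real random variables, then $\mathbb P(\bigcap_i A_i)\ge\prod_i\mathbb P(A_i)$.*

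For an integer $M\ge1$, put
$$S_M(n)=\sum_{j=1}^n\min(w_j,M).$$
The proof turns on one condition:
$$\text{there are } M \text{ and } C \text{ such that }\quad w_n\le C\,e^{\lambda S_M(n)/16}\quad\text{for all } n\ge0. \tag{$*$}$$

For $r\ge2$, let $\mathbb P_r$ and $\mathbb E_r$ refer to the process started with $r$ *initial balls* in bin $1$ and no other balls.

**Proposition 2.** *If $\mathbb E_2\tau<\infty$, then $(*)$ holds.*

**Proposition 3.** *If $(*)$ holds, then $\mathbb P_r(\tau=\infty)>0$ for all large $r$.*

*Proof of Theorem 1.* By the two propositions, $\mathbb E_r\tau=\infty$ for some $r\ge2$. From the empty state, with positive probability exactly $r$ balls are born at step $1$ and all of them send. This leaves $r$ balls in bin $1$ and no others. So the expected return time to the empty state is infinite. ∎

Several ideas are borrowed. Counting the sends that would occur if nobody escaped goes back to [7]. Following one ball to obtain an infinite mean is used for super-exponential sequences in [4], where it is credited to the authors of [3]. Proposition 3 follows Aldous's plan [1] of showing that a noisy channel stays noisy. The question of whether early bins can supply noise for long enough to fill a later bin is also central to [5]. The simplification comes from the dichotomy $(*)$, and from controlling escapes by a single factorial moment.

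## 2. Schedules

We draw each ball's waiting times in advance. Give each ball independent geometric variables $G_0,G_1,\ldots$ on $\{1,2,\ldots\}$ with $\mathbb EG_j=w_j$, independently of the births and of the other balls. Put $H_j=G_0+\dots+G_j$ and $H_{-1}=0$.

A ball born at step $s$ is *scheduled* to send at the steps $s-1+H_j$, for $j\ge0$. An initial ball is scheduled to send at the steps $G_1+\dots+G_j$, for $j\ge1$. Every ball sends at its scheduled steps until it escapes. Since geometric variables are memoryless, this is the backoff process.

A schedule is an infinite sequence, defined whether or not the ball escapes. So if we sort the balls born in a finite time interval into classes according to their birth times and schedules, the class sizes are independent Poisson variables, by Poisson thinning.

## 3. Proof of Proposition 2

Call an interval $I$ of steps *jammed* if, at every step of $I$, at least two balls born during $I$ are scheduled to send.

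No ball escapes during a jammed interval. Indeed, at the first escape in $I$, all balls born so far in $I$ would still be present, and two of them would send. The events that disjoint intervals are jammed are independent of each other and of the schedules of the initial balls. Let $\rho_M$ be the probability that a given interval of $M$ steps is jammed.

**Lemma 4.** $\rho_M=e^{-o(M)}$ *as $M\to\infty$.*

*Proof.* Take $I=\{1,\dots,M\}$. For $J\subseteq I$, count the balls born during $I$ whose schedule meets $I$ in exactly $J$. These counts are independent Poisson variables. The number $X_t$ of balls born during $I$ and scheduled at step $t\in I$ is the sum of the counts with $t\in J$. Thus $\{X_t\ge2\}$ is an increasing event, and $X_t$ is Poisson with mean
$$\lambda\sum_{s=1}^t\sum_{j\ge0}\mathbb P(s-1+H_j=t)=\lambda\sum_{j\ge0}\mathbb P(H_j\le t).$$
This mean is positive and does not depend on $M$. It tends to infinity with $t$, because each term of the last sum tends to $1$. Hence $q_t=\mathbb P(X_t\ge2)$ is positive and tends to $1$. By Harris's inequality, $\rho_M\ge q_1\cdots q_M=e^{-o(M)}$. ∎

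Fix $M$ with $\rho_M\ge e^{-\lambda M/16}$, and let $n\ge1$. Tag one of the two initial balls, and let $t_j=G_1+\dots+G_j$ be its scheduled steps.

Cover $t_1,\dots,t_n$ greedily by disjoint intervals of $M$ steps, each starting at the earliest $t_j$ not yet covered. Let $B$ be the number of intervals used. If consecutive intervals start at $t_i$ and $t_{i'}$, then $G_{i+1}+\dots+G_{i'}\ge M$. This remains true when each $G_j$ is replaced by $\min(G_j,M)$. Summing over consecutive pairs gives
$$M(B-1)\le\sum_{j=1}^n\min(G_j,M),\qquad\text{and so}\qquad M\,\mathbb EB\le M+S_M(n).$$

Let $A$ be the event that all $B$ intervals are jammed. Conditioning on $G_1,\dots,G_n$ and using Jensen's inequality,
$$\mathbb P(A)=\mathbb E\big[\rho_M^B\big]\ge\rho_M^{\,\mathbb EB}\ge e^{-\lambda(M+S_M(n))/16}.$$
On $A$, the first $n$ sends of the tagged ball all fail, so $\tau\ge t_{n+1}\ge G_{n+1}$. Since $G_{n+1}$ is independent of $A$,
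$$\mathbb E_2\tau\ \ge\ w_{n+1}\,e^{-\lambda(M+S_M(n))/16}\qquad\text{for all }n\ge1.$$
If $\mathbb E_2\tau<\infty$, this gives $(*)$, since $S_M(n)\le S_M(n+1)$ and we may enlarge $C$ to cover $w_0$ and $w_1$. ∎

## 4. Proof of Proposition 3

Fix $M$ and $C$ as in $(*)$. The *noise* $N_t$ is the sum of the sending probabilities of the balls present at step $t$, after the births and before the sends. Put
$$k_t=1+\lfloor(\log t)^{2/3}\rfloor.$$
Call step $t$ *quiet* if $N_t<3k_t$. Let $T$ be the first quiet step, with $T=\infty$ if there is none.

**Lemma 5.** *There is $t_0$ such that $\mathbb P_r(T=t)\le t^{-3/2}$ for all $t\ge t_0$ and all $r\ge2$.*

We first deduce the proposition. Enlarge $t_0$ so that $\sum_{t\ge t_0}t^{-3/2}<1$. At most one ball escapes per step. So at any step $t<t_0$, at least $r-t_0$ initial balls are present, all in bins numbered at most $t_0$. Therefore
$$N_t\ge(r-t_0)\min_{j\le t_0}p_j,$$
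and for large $r$ no step before $t_0$ can be quiet. Lemma 5 now gives $\mathbb P_r(T=\infty)>0$. If $T=\infty$, then at least three balls are present before the sends of every step, so $\tau=\infty$. This proves Proposition 3.

*Proof of Lemma 5.* Let $t$ be large and write $k=k_t$. None of the estimates below depends on $r$. We show that recently born balls would supply noise at least $4k$ at step $t$ if none of them escaped, and that escapes are very unlikely to remove more than $k$ of it.

Let $n$ be the least integer with
$$S_M(n)\ge(8/\lambda)\log t.$$
Each term of $S_M$ lies in $[1,M]$, so $n=O(\log t)$ and $S_M(n)\le(8/\lambda)\log t+M$. By $(*)$, $\max_{j\le n}w_j=O(\sqrt t)$. Hence $\mathbb EH_n=O(\sqrt t\log t)$, and Markov's inequality gives
$$\mathbb P(H_n\le t/2)\ge1/2. \tag{1}$$

A *witness* is a ball born in $(t/2,t]$ that has at most $n$ scheduled sends before step $t$. If it has exactly $j$ of them, its *type* is $j$ and its *rate* is $p_j$. A witness that has not escaped before step $t$ contributes its rate to $N_t$. Call a witness *lost* if it escapes at a non-quiet step before $t$.

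Let $F$ be the total rate of all witnesses, and $D$ the total rate of the lost witnesses. If $T=t$, then every witness that escaped before step $t$ is lost, so $F-D\le N_t<3k$. Thus
$$\mathbb P_r(T=t)\le\mathbb P(F<4k)+\mathbb P_r(D>k). \tag{2}$$

**Step 1: $F$ is large.** The numbers $Z_0,\dots,Z_n$ of witnesses of each type are independent Poisson variables, and $F=\sum_jp_jZ_j$. For $1\le a\le\lceil t/2\rceil$, a ball born at step $t+1-a$ has type $j$ exactly when $H_{j-1}<a\le H_j$. By memorylessness, $\mathbb P(H_j=a)=p_j\,\mathbb P(H_{j-1}<a\le H_j)$. So
$$\mathbb EZ_j=\lambda\sum_{a=1}^{\lceil t/2\rceil}\mathbb P(H_{j-1}<a\le H_j)=\lambda w_j\,\mathbb P\big(H_j\le\lceil t/2\rceil\big).$$
By (1),
$$\lambda w_j/2\le\mathbb EZ_j\le\lambda w_j\qquad(0\le j\le n). \tag{3}$$

Since $1-e^{-x}\ge\frac12\min(x,1)$ for $x\ge0$,
$$\mathbb Ee^{-MF}=\exp\Big(-\sum_{j=0}^n(1-e^{-Mp_j})\,\mathbb EZ_j\Big)\le e^{-\lambda S_M(n)/4}\le t^{-2}.$$
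As $k=o(\log t)$, Markov's inequality gives
$$\mathbb P(F<4k)\le e^{4kM}t^{-2}=t^{-2+o(1)}. \tag{4}$$

**Step 2: $k$ given witnesses are unlikely all to be lost.** Condition on the number of births at every step. Fix a set $U$ of $k$ balls born in $(t/2,t]$, and condition also on their schedules, but on no other schedule. This determines which balls of $U$ are witnesses, and their rates. Suppose they are all witnesses. We claim that the conditional probability that they are all lost is at most
$$\varepsilon=\big(n\,e^{3-2k}\big)^k.$$

If they are all lost, they escape at distinct non-quiet steps $s_1<\dots<s_k$ in $(t/2,t)$. Their schedules leave at most $n^k$ possibilities for these steps. Fix one possibility. For large $t$ we have $k_s\ge k-1$ whenever $s>t/2$. So for every $i$, the following event must occur:
$$E_i=\{N_{s_i}\ge3k-3\text{ and no ball outside }U\text{ sends at step }s_i\}.$$

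Reveal the process up to just before the sends of step $s_i$. This determines $E_1,\dots,E_{i-1}$ and $N_{s_i}$. We have not conditioned on the schedules of the balls outside $U$, so those that are present still send independently, with the probabilities given by their bins.

The balls of $U$ contribute at most $k$ to the noise. So if $N_{s_i}\ge3k-3$, the sending probabilities outside $U$ sum to at least $2k-3$. Since $1-p\le e^{-p}$, the conditional probability of $E_i$ is at most $e^{3-2k}$. Multiplying over $i$ and summing over the possibilities for $s_1,\dots,s_k$ proves the claim.

**Step 3: $D$ is small.** For each ordered $k$-tuple of distinct witnesses, form the product of their rates. Let $F^{(k)}$ be the sum of these products. Let $D^{(k)}$ be the same sum restricted to tuples of lost witnesses.

The product of rates is determined by the conditioning in Step 2. Applying Step 2 to each tuple therefore gives $\mathbb E_rD^{(k)}\le\varepsilon\,\mathbb EF^{(k)}$. A Poisson variable $Z$ satisfies $\mathbb E[Z(Z-1)\cdots(Z-m+1)]=(\mathbb EZ)^m$. Grouping tuples by the number $m_j$ of entries of each type $j$, and using (3),
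$$\mathbb EF^{(k)}=\sum_{m_0+\dots+m_n=k}\binom{k}{m_0,\dots,m_n}\prod_{j=0}^n(p_j\,\mathbb EZ_j)^{m_j}=(\mathbb EF)^k\le\big(\lambda(n+1)\big)^k.$$

Every rate is at most $1$. So if $D>k$, choosing the entries of a tuple one at a time shows that $D^{(k)}\ge D(D-1)\cdots(D-k+1)\ge1$. By Markov's inequality,
$$\mathbb P_r(D>k)\le\mathbb E_rD^{(k)}\le\big(\lambda n(n+1)\,e^{3-2k}\big)^k\le e^{-k^2}\le t^{-2} \tag{5}$$
for large $t$, because $n=O(\log t)$ and $k\ge(\log t)^{2/3}$.

Substituting (4) and (5) into (2) gives $\mathbb P_r(T=t)\le t^{-2+o(1)}$, uniformly in $r$. This proves Lemma 5 and completes the proof of Theorem 1. ∎

## 5. Two remarks

**No state is positive recurrent.** The chain need not be irreducible, but defining stability through the empty state loses nothing.

Suppose first that $p_j<1$ for infinitely many $j$. Then the empty state can be reached from every state. With no births, let only the balls in bins with $p_j=1$ send until no such ball remains, and then let the remaining balls send one at a time. A positive recurrent state would therefore make the empty state positive recurrent, contrary to Theorem 1.

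Suppose instead that $p_j=1$ for all $j\ge j_0$. From any state, with positive probability two new balls collide until they both reach bin $j_0$. After that no ball escapes, and the population tends to infinity almost surely. So every state is transient.

**The transience theorem of [4] also follows.** By Proposition 3, the empty state is transient whenever $(*)$ holds. The main technical theorem of [4] proves transience for "$(\lambda,\eta,\nu)$-suitable" sequences, where $\eta,\nu\in(0,1)$. For such a sequence and all large $n$, we have $w_n<\nu^{-n}$, and more than $\eta n$ of $p_1,\dots,p_n$ are at most a constant $p_*$. That constant satisfies $p_*\le\lambda\eta/(16\log(1/\nu))$. Taking $M=\lceil1/p_*\rceil$ gives
$$\frac{\lambda S_M(n)}{16}\ge\frac{\lambda\eta n}{16p_*}\ge n\log(1/\nu)>\log w_n$$
for all large $n$, so $(*)$ holds. Likewise, if $\log w_j=o(j)$, then $(*)$ holds with $M=1$.
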